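\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Kc{\mathcal{K}}
\def\Tc{\mathcal{T}}
\def\Vc{\mathcal{V}}
\def\Om{\Omega}
\def\om{\omega}
\def\Omb{\overline{\Omega}}
\def\Fcb{\overline{\mathcal{F}}}
\def\Fbb{\overline{\mathbb{F}}}
\def\Pb{\overline{\mathbb{P}}}
\def\Pcb{\overline{\mathcal{P}}}
\def\Hcb{\overline{\mathcal{H}}}
\def\Lloc{\mathbb{L}^2_{loc}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the dualities for optimal Skorokhod embedding
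with finitely many marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Tan \& Touzi \cite{GTT} proved an existence result and two dualities for
the optimal Skorokhod embedding problem with finitely many prescribed marginals.
We obtain all three from one application of the Hahn--Banach theorem to a
superhedging functional. The proof uses neither the compactness of the set of
embeddings nor the theory of optimal stopping. It also shows that the additional
regularity imposed in \cite{GTT} for the second duality is unnecessary.
\end{abstract}

\section{Introduction}

Given centered laws $\mu_1,\dots,\mu_n$ on $\R$ which increase in convex order,
the multi-marginal Skorokhod embedding problem (SEP) asks for stopping times
$T_1\le\dots\le T_n$ of a Brownian motion $B$ such that $B_{T_k}\sim\mu_k$ and
$B_{T_n\wedge\cdot}$ is uniformly integrable; see Ob{\l}\'oj \cite{Obloj} for a
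survey. In the optimal SEP, one looks for a solution with the largest expected
reward $\E[\Phi(B,T_1,\dots,T_n)]$. Since Hobson \cite{Hobson}, this value has
been read as a model-free price bound, and its dual as a superhedging cost.

The first general duality is due to Beiglb\"ock, Cox \& Huesmann \cite{BCH}, for
$n=1$ and rewards which are jointly semicontinuous in path and time. Their proof
combines the Monge--Kantorovich duality with minimax arguments. Beiglb\"ock, Cox,
Huesmann, Perkowski \& Pr\"omel \cite{BCHPP} extended the result to several
marginals. For $n=1$, Beiglb\"ock, Nutz \& Stebegg \cite{BNS} later reached
measurable rewards and dual attainment, at the price of relaxing the dual problem.

Guo, Tan \& Touzi \cite[Theorem 2.4]{GTT} consider any $n$ and rewards which are
merely measurable in the path. Their first duality, with a multiple stopping
problem, rests on the compactness and stability of the set of embeddings, on
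stable convergence, and on the Fenchel--Moreau theorem in a space of signed
measures. Their second duality, with a superhedging problem, requires aggregating
a family of Snell envelopes, decomposing them without right-continuity, and
choosing the integrands measurably in the earlier stopping times. For $n\ge2$,
this is done under an additional regularity assumption on $\Phi$.

The purpose of this paper is to give a short proof of their theorem, without the
additional assumption. We let the hedger go on trading after $T_n$, so that every
bounded claim $\Psi$, even an anticipative one, has a useful superhedging price
$p(\Psi)$. A few explicit hedges show that each linear functional below $p$ is
given by an embedding. The Hahn--Banach theorem then produces an embedding whose
expected reward is at least the superhedging cost of $\Phi$, and only the weak
dualities remain to be checked. The scheme of representing a convex functional
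through the Hahn--Banach, Dini and Daniell--Stone theorems is known: see
Cheridito, Kupper \& Tangpi \cite{CKT}, and \cite{CKT2} for robust hedging in
discrete time. Our contribution is a choice of functional and of hedges for which
this scheme yields the whole theorem. Other borrowed ideas are listed in
Remark~\ref{rem:credit}.

Section \ref{sec:osep} states the problem and the theorem, and Section
\ref{sec:proof} contains the proof. The four textbook theorems on which it relies
are recalled in the Appendix.

\medskip
\noindent{\bf Notations.}
(i) We keep the setting of \cite{GTT}. The space $\Om$ of continuous paths
$\om:\R_+\to\R$ with $\om_0=0$ carries the topology of locally uniform
convergence, the Wiener measure $\P_0$, the coordinate process $B$, its raw
filtration $\F=(\Fc_t)_{t\ge0}$, and the $\P_0$-augmentation
$\F^a=(\Fc^a_t)_{t\ge0}$, which is right-continuous. We write
$B^{(t)}:=B_{t+\cdot}-B_t$.

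\smallskip
\noindent(ii) Put $\Theta:=\{\theta\in\R_+^n:\theta_1\le\dots\le\theta_n\}$ and
$\Omb:=\Om\times\Theta$, with coordinates $(B,T)$, $T=(T_1,\dots,T_n)$. The
filtration $\Fbb$ is given by
$\Fcb_t:=\sigma(B_s,\{T_k\le s\}:s\le t,\ k\le n)$. We write
$T\wedge t:=(T_1\wedge t,\dots,T_n\wedge t)$.

\smallskip
\noindent(iii) $C_b$ stands for bounded continuous functions, UI for uniformly
integrable, and $\nu(f)$ for $\int f\,d\nu$.

\section{The embedding problem and its two duals}\label{sec:osep}

\subsection{The primal problem}

Fix a centered peacock $\mu=(\mu_1,\dots,\mu_n)$, that is, probability measures
on $\R$ with finite first moment and mean zero which increase in convex order.
Let $\Pcb$ be the set of Borel probability measures on $\Omb$ under which $B$ is
an $\Fbb$-Brownian motion and $B_{T_n\wedge\cdot}$ is UI. A property holds
quasi-surely (q.s.) if it holds almost surely under each $\Pb\in\Pcb$. The set of
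embeddings is
\[
\Pcb(\mu):=\big\{\Pb\in\Pcb:\ B_{T_k}\sim\mu_k\text{ under }\Pb,\ k=1,\dots,n\big\}.
\]
As in \cite{GTT}, we take from the classical theory that $\Pcb(\mu)$ is nonempty:
one embeds $\mu_1$, then $\mu_2$ starting from $\mu_1$, and so on
\cite{CW,Obloj}. For a Borel function $\Phi:\Omb\to\R$ bounded from above, the
optimal SEP is
\[
P(\mu):=\sup_{\Pb\in\Pcb(\mu)}\E^{\Pb}[\Phi(B,T)]\ \in[-\infty,\infty).
\]

\subsection{The duality theorem}

Let $\Lambda$ be the space of $n$-tuples $\lambda=(\lambda_1,\dots,\lambda_n)$ of
continuous functions on $\R$ with linear growth, and put
$\mu(\lambda):=\sum_k\mu_k(\lambda_k)$ and
$\lambda(\om_\theta):=\sum_k\lambda_k(\om_{\theta_k})$. Let $\Tc^a$ be the set of
$n$-tuples $\tau$ of $\F^a$-stopping times with
$\tau_1\le\dots\le\tau_n<\infty$ a.s.\ and $B_{\tau_n\wedge\cdot}$ UI. The first
dual problem is
\[
D_0(\mu):=\inf_{\lambda\in\Lambda}\Big\{\mu(\lambda)+
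\sup_{\tau\in\Tc^a}\E^{\P_0}\big[\Phi(B,\tau)-\lambda(B_\tau)\big]\Big\}.
\]
Let $\Lloc$ be the space of $\Fbb$-progressive processes $H$ with
$\int_0^tH_s^2\,ds<\infty$ for all $t$, q.s. The integral
$H\cdot B=\int_0^\cdot H_s\,dB_s$ is taken under each $\Pb\in\Pcb$ separately.
Let $\Hcb$ consist of those $H\in\Lloc$ for which $H\cdot B$ is a strong
supermartingale under each $\Pb\in\Pcb$, meaning that the supermartingale
inequality holds between any two ordered $\Fbb$-stopping times. The second dual
problem is
\begin{gather*}
D(\mu):=\inf_{(\lambda,H)\in\Dc}\mu(\lambda),\quad\text{where}\\
\Dc:=\big\{(\lambda,H)\in\Lambda\times\Hcb:\
\lambda(B_T)+(H\cdot B)_{T_n}\ge\Phi(B,T)\ \text{q.s.}\big\}.
\end{gather*}

\begin{Assumption}\label{hyp}
The function $\Phi:\Omb\to\R$ is Borel and bounded from above. It is
non-anticipative, i.e.\ $\Phi(\om,\theta)=\Phi(\om_{\theta_n\wedge\cdot},\theta)$
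on $\Omb$. For $\P_0$-a.e.\ $\om$, the section $\Phi(\om,\cdot)$ is upper
semicontinuous.
\end{Assumption}

\begin{Theorem}\label{thm}
Under Assumption \ref{hyp}, there exists $\Pb^*\in\Pcb(\mu)$ with
\[
\E^{\Pb^*}[\Phi]\;=\;P(\mu)\;=\;D_0(\mu)\;=\;D(\mu).
\]
\end{Theorem}

\subsection{Discussion and an example}

\begin{Remark}
Assumption \ref{hyp} is Assumption 2.2 of \cite{GTT}, so Theorem \ref{thm}
contains both parts of \cite[Theorem 2.4]{GTT}. For $n\ge2$, the last equality is
proved there under a further condition, \cite[Assumption 2.3]{GTT}: either $\Phi$
is jointly upper semicontinuous, or it is a sum of non-anticipative terms
$\Phi_k(\om,\theta_1,\dots,\theta_k)$ which are uniformly continuous in
$(\theta_1,\dots,\theta_{k-1})$. The joint semicontinuity serves to regularize
$\Phi$ while keeping it non-anticipative. Our approximations are allowed to
anticipate, so we can regularize in $\theta$ alone.

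We do not revisit the pathwise dual problems of \cite{BCH,BCHPP} and
\cite[Proposition 2.5]{GTT}, which are separate statements for narrower classes
of rewards.
\end{Remark}

\begin{Remark}\label{rem:credit}
Test functions which are measurable in $\om$ and continuous in $\theta$ come from
Baxter \& Chacon \cite{BC} and Jacod \& M\'emin \cite{JM}, and also appear in
\cite{GTT}. The claims in Lemma \ref{lem:hedges} (ii) are essentially those by
which \cite[Theorem 3.8]{BCH} characterizes randomized stopping times. Passing
from a function of the whole path to its martingale is also a step in \cite{BCH},
and maximizing over time path by path is familiar from Davis \& Karatzas
\cite{DK} and Rogers \cite{Rogers}. The tail bound in Lemma \ref{lem:hedges}
(iii) is a hedging counterpart of an estimate of Monroe
\cite[Proposition 7]{Monroe}. Lemma \ref{lem:mix} is the usual quantile
representation of randomized stopping times; see \cite{BCH,BCH2} for one and for
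several times. All the lemmas below are proved in full.
\end{Remark}

\begin{Example}
Let $n=2$, let $A\in\Fc_1$ be a set which is not closed, and put
$\Phi(\om,\theta):=\1_A(\om)\1_{\{1\le\theta_1=\theta_2\}}$. Then Assumption
\ref{hyp} holds, but \cite[Assumption 2.3]{GTT} fails. Indeed, $\Phi$ is not
jointly upper semicontinuous. Nor is it a sum of the above form, because for
$\om\in A$ the map $\theta_1\mapsto\Phi(\om,\theta_1,1)-\Phi(\om,\theta_1,2)$ is
discontinuous on $[0,1]$.
\end{Example}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

After three lemmas, we construct in Section \ref{sec:strong} an embedding $\Pb^*$
with $D(\mu)\le\E^{\Pb^*}[\Phi]$. Section \ref{sec:weak} gives the weak dualities
$P(\mu)\le D_0(\mu)\le D(\mu)$. Since $\E^{\Pb^*}[\Phi]\le P(\mu)$, the theorem
follows.

\subsection{Lemmas on the superhedging functional}

Let $\Hcb_0$ be the vector space of all $H\in\Lloc$ such that $H\cdot B$ is a UI
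martingale under each $\Pb\in\Pcb$. By optional sampling, $\Hcb_0\subset\Hcb$.
For a Borel function $\Psi:\Omb\to\R$ bounded from below, possibly anticipative,
define
\[
p(\Psi):=\inf\big\{\mu(\lambda):\ (\lambda,H)\in\Lambda\times\Hcb_0,\ \
\lambda(B_T)+(H\cdot B)_\infty\ge\Psi\ \text{q.s.}\big\}.
\]
Taking expectations under any element of $\Pcb(\mu)$ gives $p(\Psi)\ge\inf\Psi$,
and constant $\lambda$ give $p(\Psi)\le\sup\Psi$. Since $\Lambda\times\Hcb_0$ is a
vector space, $p$ is subadditive and positively homogeneous. It is also
nondecreasing.

\begin{Lemma}\label{lem:hedges}
Let $t>0$, $f\in C_b(\R)$, $g\in C_b(\R^n)$, and let $\xi:\Om\to\R$ be bounded
and Borel. Then:
\begin{itemize}
\item[\rm(i)] $p\big(f(B_{T_k})\big)\le\mu_k(f)$ for each $k$, and
$p\big(\xi(B)\big)\le\E^{\P_0}[\xi]$;
\item[\rm(ii)] $p\big(g(T\wedge t)\,\xi(B)\big)\le0$ if
$\E^{\P_0}[\xi\,|\,\Fc_t]=0$;
\item[\rm(iii)] $p\big(|B_{T_n\wedge t}|\big)\le\mu_n(|x|)$ and
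$p\big(\1_{\{T_n>t\}}\big)\le\big(1+\mu_n(|x|)\big)\,t^{-1/4}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For the first bound, take $\lambda_k=f$ and no other position. For the second,
Theorem \ref{thm:ito} gives $\xi=\E^{\P_0}[\xi]+(G\cdot B)_\infty$, with $G$
$\F$-predictable and $\E^{\P_0}\int_0^\infty G_s^2\,ds<\infty$. Under each
$\Pb\in\Pcb$, the process $B$ is an $\Fbb$-Brownian motion, so the same identity
holds and $G\cdot B$ is an $L^2$-bounded martingale. Thus $G\in\Hcb_0$.

(ii) Now $\E^{\P_0}[\xi]=0$ and $(G\cdot B)_t=0$. As $g(T\wedge t)$ is bounded
and $\Fcb_t$-measurable, the process $H_s:=g(T\wedge t)\,G_s\1_{\{s>t\}}$ lies in
$\Hcb_0$, and $(H\cdot B)_\infty=g(T\wedge t)\,\xi(B)$.

(iii) The process $H_s:=-\sgn(B_t)\1_{\{t<s\le T_n\}}$ lies in $\Hcb_0$, because
$B_{T_n\wedge\cdot}$ is UI under each $\Pb\in\Pcb$. The first bound follows from
\[
|B_{T_n\wedge t}|\ \le\ |B_{T_n}|-\sgn(B_t)\,(B_{T_n}-B_{T_n\wedge t})
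\ =\ |B_{T_n}|+(H\cdot B)_\infty .
\]
For the second, apply $p$ to
\[
\1_{\{T_n>t\}}\ \le\ \1_{\{|B_t|\le t^{1/4}\}}+t^{-1/4}\,|B_{T_n\wedge t}|,
\]
and use (i) together with $\P_0[\,|B_t|\le t^{1/4}]\le t^{-1/4}$.
\end{proof}

Let $\Vc$ be the space of bounded Borel functions $\Psi:\Omb\to\R$ such that
$\Psi(\om,\cdot)$ is continuous for every $\om$. It is a vector lattice
containing $C_b(\Omb)$, so it generates the Borel $\sigma$-field.

\begin{Lemma}\label{lem:rep}
Let $L:\Vc\to\R$ be linear with $L\le p$. Then there is $\Pb\in\Pcb(\mu)$ such
that $L(\Psi)=\E^{\Pb}[\Psi]$ for all $\Psi\in\Vc$.
\end{Lemma}

\begin{proof}
(i) \emph{$L$ is an expectation.} From $L(\pm\Psi)\le\sup(\pm\Psi)$ we see that
$L$ is positive and $L(1)=1$. Let $\Psi_m\in\Vc$ decrease pointwise to $0$, and
let $c>0$ bound $\Psi_1$. Fix $t>0$ and put
\[
\xi_m(\om):=\max\{\Psi_m(\om,\theta):\ \theta\in\Theta,\ \theta_n\le t\}.
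\]
This function is Borel, being a supremum over a countable dense set of $\theta$,
and $\xi_m(\om)\downarrow0$ for each $\om$ by Dini's lemma. Since
$\Psi_m\le\xi_m(B)+c\1_{\{T_n>t\}}$, Lemma \ref{lem:hedges} gives
\[
0\ \le\ L(\Psi_m)\ \le\ p(\Psi_m)\ \le\
\E^{\P_0}[\xi_m]+c\,\big(1+\mu_n(|x|)\big)\,t^{-1/4}.
\]
Letting $m\to\infty$ and then $t\to\infty$, we get $L(\Psi_m)\to0$. By Theorem
\ref{thm:DS}, $L=\E^{\Pb}$ on $\Vc$ for a Borel probability measure $\Pb$ on
$\Omb$. Lemma \ref{lem:hedges} (i), applied to $\pm f$ and $\pm\xi$, shows that
$B_{T_k}\sim\mu_k$ and $B\sim\P_0$ under $\Pb$.

(ii) \emph{$B$ is an $\Fbb$-Brownian motion.} For $t>0$ and
$\varphi,h\in C_b(\Om)$, apply Lemma \ref{lem:hedges} (ii) to $\pm g$ and
$\xi=\varphi(B_{t\wedge\cdot})\big(h(B^{(t)})-\E^{\P_0}[h]\big)$. This yields
\[
\E^{\Pb}\Big[g(T\wedge t)\,\varphi(B_{t\wedge\cdot})\,
\big(h(B^{(t)})-\E^{\P_0}[h]\big)\Big]=0 .
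\]
Hence $B^{(t)}$ is independent of $(T\wedge t,B_{t\wedge\cdot})$, and therefore
of $\Fcb_s$ for every $s<t$. Letting $t\downarrow s$, we find that $B^{(s)}$ is
independent of $\Fcb_s$.

(iii) \emph{$B_{T_n\wedge\cdot}$ is UI.} The functions
$|B_{T_n\wedge t}|\wedge m$ belong to $\Vc$. By Lemma \ref{lem:hedges} (iii) and
monotone convergence,
\[
\E^{\Pb}|B_{T_n\wedge t}|\ \le\ \mu_n(|x|)\ =\ \E^{\Pb}|B_{T_n}| .
\]
As $t\to\infty$, we have $B_{T_n\wedge t}\to B_{T_n}$ pointwise, hence in
$L^1(\Pb)$ by the lemmas of Fatou and Scheff\'e. A martingale which converges in
$L^1$ is UI.
\end{proof}

\begin{Lemma}\label{lem:approx}
There are functions $\Phi_1\ge\Phi_2\ge\dots\ge\Phi$ with $\Phi_m\in\Vc$, and a
Borel $\P_0$-null set $N$, such that $\Phi_m\downarrow\Phi$ on $N^c\times\Theta$.
\end{Lemma}

\begin{proof}
Let $c\ge0$ be an upper bound of $\Phi$, and put
\[
\Phi_m(\om,\theta):=(-m)\vee\sup_{\theta'\in\Theta}
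\big\{\Phi(\om,\theta')-m|\theta-\theta'|\big\}.
\]
These functions take values in $[-m,c]$, dominate $\Phi$, decrease in $m$, and are
$m$-Lipschitz in $\theta$. Only those $\theta'$ with
$m|\theta-\theta'|\le c-\Phi(\om,\theta)$ matter in the supremum. So
$\Phi_m(\om,\cdot)\downarrow\Phi(\om,\cdot)$ whenever $\Phi(\om,\cdot)$ is upper
semicontinuous.

For fixed $\theta$ and $a$, the set $\{\Phi_m(\cdot,\theta)>a\}$ is the projection
of a Borel subset of $\Omb$, hence $\P_0$-measurable by Theorem \ref{thm:proj}.
Choose a Borel null set $N$ outside which $\Phi(\om,\cdot)$ is upper
semicontinuous and the countably many functions $\Phi_m(\cdot,\theta)$, $m\ge1$,
$\theta\in\Theta\cap\Q^n$, are Borel. Redefine $\Phi_m:=c$ on $N\times\Theta$. By
continuity in $\theta$, each $\Phi_m$ is then jointly Borel.
\end{proof}

\subsection{Construction of the optimal embedding}\label{sec:strong}

Consider the nonempty convex set $\Kc:=\{\Psi\in\Vc:\Psi\ge\Phi\}$. Let
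$\Psi\in\Kc$, and let $(\lambda,H)$ be admissible in the definition of $p(\Psi)$.
Under each $\Pb\in\Pcb$, we have
\[
(H\cdot B)_\infty\ \ge\ \Phi(B,T)-\lambda(B_T).
\]
The right-hand side is $\Fcb_{T_n}$-measurable, because $\Phi$ is
non-anticipative. Conditioning on $\Fcb_{T_n}$ therefore gives the same
inequality with $(H\cdot B)_{T_n}$ on the left. Thus $(\lambda,H)\in\Dc$, and so
$D(\mu)\le p(\Psi)$.

By the Hahn--Banach theorem, in the form of Theorem \ref{thm:HB}, there is a
linear $L\le p$ on $\Vc$ with $\inf_\Kc L=\inf_\Kc p$. Let $\Pb^*\in\Pcb(\mu)$
represent $L$ as in Lemma \ref{lem:rep}. Since $\Pb^*[N\times\Theta]=\P_0[N]=0$,
Lemma \ref{lem:approx} and monotone convergence give
\begin{equation}\label{eq:strong}
D(\mu)\ \le\ \inf_\Kc p\ =\ \inf_\Kc L\ \le\
\lim_{m\to\infty}\E^{\Pb^*}[\Phi_m]\ =\ \E^{\Pb^*}[\Phi]\ \le\ P(\mu).
\end{equation}

\subsection{Proof of the weak dualities}\label{sec:weak}

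The problem $D_0(\mu)$ involves only stopping times of the Brownian filtration.
To compare it with $P(\mu)$, we write each element of $\Pcb$ as a mixture of
those.

\begin{Lemma}\label{lem:mix}
For each $\Pb\in\Pcb$, there is a Borel map $(u,\om)\mapsto\tau^u(\om)$ from
$(0,1)^n\times\Om$ to $[0,\infty]^n$ such that $(B,\tau^u)$ has law $\Pb$ under
$du\otimes\P_0$, and $\tau^u\in\Tc^a$ for a.e.\ $u$.
\end{Lemma}

\begin{proof}
(i) Write $T_{<k}:=(T_1,\dots,T_{k-1})$, and similarly for $\tau^u$; a time with
index $0$ is zero. For $t\in\Q_+$, choose a Borel function
$F_{k,t}:\Om\times[0,\infty]^{k-1}\to[0,1]$, vanishing where $\theta_{k-1}>t$,
such that
\[
Y:=F_{k,t}(B_{t\wedge\cdot},T_{<k})=\Pb[\,T_k\le t\mid B_{t\wedge\cdot},T_{<k}].
\]
For bounded Borel $\varphi$, the variable
$(\1_{\{T_k\le t\}}-Y)\,\varphi(B_{t\wedge\cdot},T_{<k})$ is centered. It vanishes
outside $\{T_{k-1}\le t\}$, so it is $\Fcb_t$-measurable. Hence it remains
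centered when multiplied by a bounded Borel function of $B^{(t)}$. By the monotone
class theorem,
\begin{equation}\label{eq:cdf}
F_{k,t}(B_{t\wedge\cdot},T_{<k})=\Pb[\,T_k\le t\mid B,T_{<k}].
\end{equation}

(ii) Define recursively
\[
\tau^u_k:=\inf\big\{t\in\Q_+:\ F_{k,t}(B_{t\wedge\cdot},\tau^u_{<k})>u_k\big\}.
\]
We argue by induction on $k$. The event
$\{F_{k,t}(B_{t\wedge\cdot},\tau^u_{<k})>u_k\}$ is contained in
$\{\tau^u_{k-1}\le t\}$, and so belongs to $\Fc^a_t$. Therefore
$\tau^u_k\ge\tau^u_{k-1}$, and $\tau^u_k$ is a stopping time of the
right-continuous filtration $\F^a$. Suppose that $(B,\tau^u_{<k})$ has, under
$du\otimes\P_0$, the law of $(B,T_{<k})$. By \eqref{eq:cdf}, $\tau^u_k$ is the
conditional quantile function of $T_k$ evaluated at $u_k$, a uniform variable
independent of $(B,\tau^u_{<k})$. So $(B,\tau^u_{<k},\tau^u_k)$ has the law of
$(B,T_{<k},T_k)$.

(iii) In particular, $\tau^u_n<\infty$ a.s.\ for a.e.\ $u$, and
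\[
\int\E^{\P_0}\big|B_{\tau^u_n\wedge m}-B_{\tau^u_n}\big|\,du
=\E^{\Pb}\big|B_{T_n\wedge m}-B_{T_n}\big|\longrightarrow0
\quad\text{as }m\to\infty .
\]
Along a subsequence, the integrand tends to $0$ for a.e.\ $u$. For such $u$, the
martingale $B_{\tau^u_n\wedge\cdot}$ is closed by $B_{\tau^u_n}$, hence UI.
\end{proof}

Let $\Pb\in\Pcb(\mu)$ and $\lambda\in\Lambda$. The positive part of
$\Phi-\lambda(B_T)$ is $\Pb$-integrable, so Lemma \ref{lem:mix} and Fubini's
theorem give
\[
\E^{\Pb}[\Phi]-\mu(\lambda)
=\int\E^{\P_0}\big[\Phi(B,\tau^u)-\lambda(B_{\tau^u})\big]\,du
\le\sup_{\tau\in\Tc^a}\E^{\P_0}\big[\Phi(B,\tau)-\lambda(B_\tau)\big].
\]
Hence $P(\mu)\le D_0(\mu)$. Next, let $(\lambda,H)\in\Dc$ and $\tau\in\Tc^a$. The
law $\Pb_\tau$ of $(B,\tau)$ under $\P_0$ belongs to $\Pcb$, so
\[
\E^{\P_0}\big[\Phi(B,\tau)-\lambda(B_\tau)\big]
\ \le\ \E^{\Pb_\tau}\big[(H\cdot B)_{T_n}\big]\ \le\ 0 .
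\]
Hence $D_0(\mu)\le D(\mu)$. Together with \eqref{eq:strong}, this proves Theorem
\ref{thm}. \qed

\appendix
\section{Appendix: classical facts}

\begin{Theorem}[Hahn--Banach, in the form of Mazur \& Orlicz \cite{MO}]
\label{thm:HB}
Let $p:V\to\R$ be sublinear on a real vector space $V$, and let $K\subset V$ be
convex and nonempty. There is a linear $L\le p$ on $V$ with $\inf_KL=\inf_Kp$.
\end{Theorem}

\begin{proof}
We recall the standard reduction to the usual statement, that a sublinear
functional has a linear minorant. If $a:=\inf_Kp=-\infty$, any linear $L\le p$
will do. Otherwise, put $q(x):=\inf\{p(x+ry)-ra:\ r\ge0,\ y\in K\}$. Then
$-p(-x)\le q(x)\le p(x)$, and $q$ is sublinear because $K$ is convex. A linear
$L\le q$ satisfies $L\le p$, and $L(-y)\le q(-y)\le-a$ for $y\in K$.
\end{proof}

\begin{Theorem}[Daniell--Stone, {\cite[Theorem 4.5.2]{Dudley}}]\label{thm:DS}
Let $V$ be a vector lattice of real functions containing the constants, and let
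$L:V\to\R$ be linear and positive with $L(1)=1$. If $L(f_m)\to0$ whenever
$f_m\in V$ decrease pointwise to $0$, then $L$ is the integral with respect to a
probability measure on the $\sigma$-field generated by $V$.
\end{Theorem}

\begin{Theorem}[It\^o's representation, {\cite[Section V.3]{RY}}]\label{thm:ito}
Each $\xi\in L^2(\P_0)$ can be written as
$\xi=\E^{\P_0}[\xi]+\int_0^\infty G_s\,dB_s$, where $G$ is $\F$-predictable and
$\E^{\P_0}\int_0^\infty G_s^2\,ds<\infty$.
\end{Theorem}

\begin{Theorem}[Measurable projection, {\cite[Section 13.2]{Dudley}}]
\label{thm:proj}
If $X$ and $Y$ are Polish spaces, the projection on $X$ of a Borel subset of
$X\times Y$ is measurable for the completion of every Borel probability measure
on $X$.
\end{Theorem}

\end{document}
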